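\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A discrete Zvonkin transformation]{A discrete Zvonkin transformation for the Euler--Maruyama scheme with irregular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dareiotis and Gerencs\'er proved that the Euler--Maruyama scheme with additive noise has strong rate $1/2-\eps$ if the drift is bounded and Dini continuous or, in dimension one, bounded and measurable. We give one short proof of both results. The equation is transformed with the resolvent of Brownian motion, and the scheme with a Riemann sum of that resolvent. The error analysis then reduces to a Taylor expansion over a single step. The proof also removes the $\eps$ and puts the supremum in time inside the expectation.
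\end{abstract}
\maketitle

\section{Introduction and main results}

Let $b:\R^d\to\R^d$ be a bounded Borel function. We compare, on an interval $[0,T]$, the solution of
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+dW_t,\qquad X_0=x_0,
\end{equation}
with its Euler--Maruyama approximation
\begin{equation}\label{eq:euler}
dX^n_t=b(X^n_{\kappa_n(t)})\,dt+dW_t,\qquad X^n_0=x^n_0,
\end{equation}
where $\kappa_n(t)=\lfloor nt\rfloor/n$. Here $W$ is a $d$-dimensional Wiener process with respect to a filtration $(\cF_t)$ satisfying the usual conditions, and $x_0,x_0^n$ are $\cF_0$-measurable. Strong existence and uniqueness for \eqref{eq:sde} are due to Zvonkin and Veretennikov \cite{Z,V}, and convergence of the scheme in probability to Gy\"ongy and Krylov \cite{GyK}.

For drifts of low regularity, the proofs of a strong rate known to us pass through a bound on integrals of the form
\begin{equation}\label{eq:occ}
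\int_0^t\big(f(X^n_s)-f(X^n_{\kappa_n(s)})\big)\,ds,
\end{equation}
with $f$ as rough as $b$. They fall into two groups.
\begin{enumerate}
\item[(A)] In \cite{PT,BHY} the integrand is estimated through the modulus of continuity of $f$. For $\alpha$-H\"older drift this leads to the rate $\alpha/2$.
\item[(B)] Dareiotis and Gerencs\'er \cite{DG} used the cancellations in \eqref{eq:occ} to reach the rate $1/2-\eps$ for Dini continuous $b$ and, if $d=1$, for bounded measurable $b$. They estimate the second moment of the Brownian analogue of \eqref{eq:occ}, transfer it to $X^n$ by Girsanov's theorem, and close the error estimate on short time intervals. The scalar case has a separate proof, with a sequence of stopping times. Later works \cite{BDG,DGL,LL,WHLY} estimate \eqref{eq:occ} by stochastic sewing. In particular, \cite{BDG} gives the rate $(1+\alpha)/2-\eps$ for $\alpha$-H\"older drift. In \cite{DGL}, sewing is combined with $L_p$-estimates for PDEs and maximal functions to get the rate $1/2-\eps$ for bounded measurable drift in any dimension.
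\end{enumerate}
This note reproves the two theorems of \cite{DG} without estimating \eqref{eq:occ}. There are two gains.
\begin{itemize}
\item A single short argument covers both cases on the whole of $[0,T]$. It needs no change of measure, no sewing, no stopping times and no iteration over small intervals. The rate comes from a deterministic Riemann sum.
\item Neither an $\eps$ nor a logarithm is lost. We have not seen such a bound for these classes of drifts in the literature.
\end{itemize}

To state the results, let $\vartheta:[0,1]\to[0,\infty)$ be continuous and increasing, with
\begin{equation}\label{eq:dini}
\int_0^1\frac{\vartheta(r)}{r}\,dr<\infty.
\end{equation}
Write $[f]_\vartheta$ for the least $L$ such that $|f(x)-f(y)|\le L\vartheta(|x-y|)$ whenever $|x-y|\le1$. Let $\cD$ be the space of functions on $\R^d$ for which
\[
\|f\|_{\cD}:=\sup|f|+[f]_\vartheta<\infty .
\]
Vectors and matrices carry the Euclidean norm.

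\begin{theorem}\label{thm:1}
If $b\in\cD$, then there is a constant $N=N(\vartheta,T,d,\|b\|_\cD)$ such that for every $n\in\N$
\begin{equation}\label{eq:main}
\E\sup_{t\in[0,T]}|X_t-X^n_t|^2\le N\big(\E|x_0-x_0^n|^2+n^{-1}\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:2}
If $d=1$ and $b$ is bounded and Borel, then \eqref{eq:main} holds for every $n\in\N$ with $N=N(T,\sup|b|)$.
\end{theorem}

When $\E|x_0-x_0^n|^2\le Cn^{-1+\eps}$, the right-hand side of \eqref{eq:main} is at most $N(C+1)n^{-1+\eps}$. Thus Theorems 1.1 and 1.2 of \cite{DG} follow.

The idea is to use two changes of variables. Zvonkin's map $\phi$ turns \eqref{eq:sde} into an equation with Lipschitz coefficients. Applied to $X^n$, it leaves a remainder of the type \eqref{eq:occ}, because the scheme evaluates $b$ only at grid times. But $\phi$ is given by a time integral of the heat semigroup. Replacing this integral by its Riemann sum on the same grid gives a nearby map $\phi_n$, which cancels the rough drift of the scheme step by step.

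\begin{remark}
Several ingredients are borrowed. The resolvent form of $\phi$ is that of Flandoli, Gubinelli and Priola \cite{FGP}, and transformations of this kind were applied to the scheme in \cite{PT,BHY,DG}. The second derivative bound under \eqref{eq:dini} is classical; compare the appendix of \cite{DG}. Lemma \ref{lem:riemann} is a gradient version of a computation found in Ganychenko and Kulik \cite[Proposition 2.1]{GaK}, who use it to bound errors like \eqref{eq:occ} for Markov processes, with a logarithmic loss. Correcting a sum along a Markov chain by the solution of a discrete Poisson equation is the method of Gordin and Lif\v{s}ic \cite{GL}. The passage from one-step errors to the global error follows Milstein \cite[Section 1.1]{MT}. What we add is the map $\phi_n$ and Lemma \ref{lem:step}. All the estimates we need are proved below.
\end{remark}

\begin{remark}
The rate $1/2$ in Theorem \ref{thm:2} cannot be replaced by a larger one, by the lower bounds of \cite{EMY}. Our proof uses that $\nabla\phi$ is Lipschitz, so it does not recover the result of \cite{DGL} for bounded measurable drift when $d\ge2$.
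\end{remark}

\section{Auxiliary results}

Throughout, $h=1/n$, and $N$ denotes constants that do not depend on $n$. Let $p_t$ be the centred Gaussian density on $\R^d$ with covariance $tI$, and let $P_tf=p_t*f$. We have $\partial_tp_t=\frac12\Delta p_t$ and, by scaling,
\begin{equation}\label{eq:heat}
\|\nabla^kp_t\|_{L_1}=c_kt^{-k/2},\qquad c_k=c_k(d),\quad k=0,1,2,3.
\end{equation}

\subsection{A deterministic quadrature bound}
For $\lambda\ge1$ and bounded Borel $f$, define the resolvent and its Riemann sum by
\[
Rf=\int_0^\infty e^{-\lambda t}P_tf\,dt,\qquad
R_hf=h\sum_{j\ge1}e^{-\lambda jh}P_{jh}f.
\]
By \eqref{eq:heat} both are $C^1$ functions, and the gradient may be taken under the integral and the sum. They satisfy
\begin{equation}\label{eq:resolvent}
\tfrac12\Delta Rf+f=\lambda Rf,\qquad\qquad P_h(R_hf+hf)=e^{\lambda h}R_hf.
\end{equation}
The first identity holds in the sense of distributions, by integration by parts in $t$. The second holds at every point, by a shift of the index $j$.

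\begin{lemma}\label{lem:riemann}
With $N=N(d,\lambda)$ we have
\[
\sup|R_hf-Rf|+\sup|\nabla R_hf-\nabla Rf|\le N\sqrt h\,\sup|f|.
\]
\end{lemma}

\begin{proof}
Assume $\sup|f|=1$. Fix $x\in\R^d$ and $i\in\{0,1\}$, and put $F(t)=e^{-\lambda t}\nabla^iP_tf(x)$. By \eqref{eq:heat} and the heat equation, for all $t>0$,
\[
|F(t)|\le Ne^{-t}t^{-i/2}\le Nt^{-1/2},\qquad
|F'(t)|\le Ne^{-t}(1+t^{-1})t^{-i/2}\le Nt^{-3/2}.
\]
Comparing $hF(jh)$ with the integral of $F$ over $[jh,(j+1)h]$, we get
\[
\Big|\int_0^\infty F(t)\,dt-h\sum_{j\ge1}F(jh)\Big|
\le\int_0^h|F(t)|\,dt+h\int_h^\infty|F'(t)|\,dt\le N\sqrt h.\qedhere
\]
\end{proof}

\subsection{Regularity of the Kolmogorov equation}
From now on $b$ is as in one of the two theorems, and $N$ depends only on the parameters listed there. For Theorem \ref{thm:1} let $\cB=\cD$. For Theorem \ref{thm:2} let $\cB$ be the space of bounded Borel functions (not equivalence classes) with the supremum norm. In both cases $\cB$ is a Banach space whose norm $\|\cdot\|$ is translation invariant and submultiplicative. We write $\nabla u$ for the matrix $(\partial_ju^i)$.

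\begin{lemma}\label{lem:pde}
There exist $\lambda=\lambda(d,\|b\|)\ge1$ and $g\in\cB$, with $\|g\|\le\frac32\|b\|$, such that $u=Rg$ satisfies, for all $x,y\in\R^d$,
\[
(I+\nabla u(x))b(x)=g(x),\qquad |\nabla u(x)|\le\tfrac12,\qquad
|\nabla u(x)-\nabla u(y)|\le N|x-y|.
\]
If $\cB=\cD$, then moreover $u\in C^2$.
\end{lemma}

\begin{proof}
Translation invariance and \eqref{eq:heat} give $\|\nabla P_tf\|\le c_1t^{-1/2}\|f\|$, and so $\|\nabla Rf\|\le c_1\sqrt{\pi/\lambda}\,\|f\|$. Choose $\lambda\ge1$ with $c_1\sqrt{\pi/\lambda}\,\|b\|\le\frac13$. Then $f\mapsto b+(\nabla Rf)b$ is a contraction of $\cB$ with constant $\frac13$. Its fixed point $g$ satisfies the stated identity and $\|g\|\le\frac32\|b\|$, whence $\|\nabla u\|\le\frac12$.

It remains to bound the second derivatives. In the setting of Theorem \ref{thm:2}, \eqref{eq:resolvent} reads $u''=2(\lambda u-g)$. The right-hand side is bounded by $4\|g\|$, so $u'$ is Lipschitz.

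In the setting of Theorem \ref{thm:1}, let $t\in(0,1]$. Cutting the segment from $x$ to $x-y$ into pieces of length at most $\sqrt t$ gives
\[
|g(x-y)-g(x)|\le\big(1+|y|/\sqrt t\,\big)\,\vartheta(\sqrt t)\,\|g\|.
\]
Since $\nabla^2p_t$ has integral zero, it follows by scaling that
\[
|\nabla^2P_tg(x)|\le\int_{\R^d}|\nabla^2p_t(y)|\,|g(x-y)-g(x)|\,dy\le N\,\frac{\vartheta(\sqrt t)}{t}.
\]
This bound is integrable on $(0,1]$ by \eqref{eq:dini}. For $t\ge1$ we have $|\nabla^2P_tg|\le N$ by \eqref{eq:heat}. By dominated convergence, $u\in C^2$ and $|\nabla^2u|\le N$.
\end{proof}

\subsection{One step of the scheme}
Fix $\lambda$, $g$ and $u$ as in Lemma \ref{lem:pde}. Put $\sigma=I+\nabla u$, so that $\sigma b=g$, and put $v=R_hg$. The two changes of variables are
\[
\phi(x)=x+u(x),\qquad\qquad \phi_n(x)=x+v(x)+hg(x).
\]
The map $\phi_n$ need not be continuous. By Lemmas \ref{lem:riemann} and \ref{lem:pde}, we have $|u|,|v|\le N$ and
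\begin{equation}\label{eq:phi}
\tfrac12|x-y|\le|\phi(x)-\phi(y)|\le\tfrac32|x-y|,\qquad \sup|\phi_n-\phi|\le N\sqrt h.
\end{equation}
The next lemma says that, seen through $\phi_n$, the scheme moves with the Lipschitz coefficients $\lambda u$ and $\sigma$, up to a small defect.

\begin{lemma}\label{lem:step}
For $x,w\in\R^d$ let
\[
D(x,w)=\phi_n\big(x+hb(x)+w\big)-\phi_n(x)-h\lambda u(x)-\sigma(x)w.
\]
If $\xi$ is a random vector with density $p_h$, then for every $x\in\R^d$
\[
\E|D(x,\xi)|^2\le Nh^2,\qquad\qquad|\E D(x,\xi)|\le Nh^{3/2}.
\]
\end{lemma}

\begin{proof}
Fix $x$ and set
\[
r(z)=v(x+z)-v(x)-\nabla u(x)z=\int_0^1\big(\nabla v(x+\theta z)-\nabla u(x)\big)z\,d\theta.
\]
Since $|\nabla v-\nabla u|\le N\sqrt h$ and $\nabla u$ is Lipschitz,
\begin{equation}\label{eq:taylor}
|r(z)|\le N\big(\sqrt h+|z|\big)|z|.
\end{equation}
Take $z=hb(x)+\xi$. Then $\sigma(x)z=hg(x)+\sigma(x)\xi$, and therefore
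\begin{equation}\label{eq:defect}
D(x,\xi)=r(z)+hg(x+z)-h\lambda u(x).
\end{equation}
Hence $|D(x,\xi)|\le N(h+|\xi|^2)$, which gives the first bound.

For the second, put $y=x+hb(x)$. By the second identity in \eqref{eq:resolvent},
\[
\E\big[v(x+z)+hg(x+z)\big]=P_h(v+hg)(y)=e^{\lambda h}v(y).
\]
So the rough function $g$ disappears from the expectation of \eqref{eq:defect}:
\begin{align*}
\E D(x,\xi)&=e^{\lambda h}v(y)-v(x)-h\nabla u(x)b(x)-h\lambda u(x)\\
&=r(hb(x))+(e^{\lambda h}-1-\lambda h)v(y)+\lambda h\big(v(y)-u(x)\big).
\end{align*}
The first term is bounded by $Nh^{3/2}$ because of \eqref{eq:taylor}, and the second by $Nh^2$. The third is bounded by $Nh^{3/2}$, since $|v(y)-u(x)|\le|v(y)-u(y)|+\frac12|y-x|\le N\sqrt h$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
By Lemma \ref{lem:pde} and \eqref{eq:resolvent} we have $\sigma b+\frac12\Delta u=\lambda u$. It\^o's formula therefore gives
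\begin{equation}\label{eq:X}
\phi(X_t)=\phi(x_0)+\int_0^t\lambda u(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s.
\end{equation}
For Theorem \ref{thm:1} this is the usual formula, as $\phi\in C^2$. For Theorem \ref{thm:2} we use that It\^o's formula for a real continuous semimartingale remains valid when $\phi'$ is Lipschitz, with any bounded Borel version of $\phi''$ \cite[Chapter VI, Theorem 1.5 and Corollary 1.6]. We take the version $2(\lambda u-g)$.

For the scheme, let $m=\lfloor nT\rfloor$ and
\[
D_j=D\big(X^n_{jh},W_{(j+1)h}-W_{jh}\big),\qquad S_k=\sum_{j=0}^{k-1}D_j,
\]
where $0\le j<m$ and $0\le k\le m$. Summing the definition of $D$ over the steps gives, at each grid time $t=kh\le T$,
\begin{equation}\label{eq:Xn}
\phi_n(X^n_t)=\phi_n(x^n_0)+\int_0^t\lambda u(X^n_{\kappa_n(s)})\,ds+\int_0^t\sigma(X^n_{\kappa_n(s)})\,dW_s+S_k.
\end{equation}
Put $\bar D_j=\E(D_j\,|\,\cF_{jh})$. The increment $W_{(j+1)h}-W_{jh}$ is independent of $\cF_{jh}$, so Lemma \ref{lem:step} yields $\E|D_j|^2\le Nh^2$ and $|\bar D_j|\le Nh^{3/2}$. The variables $D_j-\bar D_j$ are martingale differences, and Doob's inequality gives
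\begin{equation}\label{eq:S}
\E\max_{k\le m}|S_k|^2\le8\sum_{j<m}\E|D_j|^2+2\,\E\Big(\sum_{j<m}|\bar D_j|\Big)^2\le N(mh^2+m^2h^3)\le Nh.
\end{equation}

Subtract \eqref{eq:Xn} from \eqref{eq:X} and use \eqref{eq:phi}. For $t=kh\le T$ we obtain
\begin{equation}\label{eq:diff}
\begin{split}
\tfrac12|X_t-X^n_t|\le{}&\tfrac32|x_0-x_0^n|+N\sqrt h+|S_k|+\lambda\int_0^t\big|u(X_s)-u(X^n_{\kappa_n(s)})\big|\,ds\\
&+\Big|\int_0^t\big(\sigma(X_s)-\sigma(X^n_{\kappa_n(s)})\big)\,dW_s\Big|.
\end{split}
\end{equation}
Let $a(t)=\E\sup_{s\le t}|X_s-X^n_s|^2$ for $t\in[0,T]$. We may assume $a(0)<\infty$. The paths of $X-X^n$ are Lipschitz with constant $2\sup|b|$. Hence $a$ is bounded, and the supremum of $|X-X^n|$ over $[0,t]$ exceeds its maximum over the grid times in $[0,t]$ by at most $Nh$. Take this maximum in \eqref{eq:diff}, square, and take expectations. By \eqref{eq:S}, Doob's inequality, It\^o's isometry and the Lipschitz continuity of $u$ and $\sigma$,
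\begin{align*}
a(t)&\le N\big(a(0)+h\big)+N\int_0^t\E|X_s-X^n_{\kappa_n(s)}|^2\,ds\\
&\le N\big(a(0)+h\big)+N\int_0^ta(s)\,ds,
\end{align*}
where the last step uses $\E|X^n_s-X^n_{\kappa_n(s)}|^2\le Nh$. Gronwall's lemma gives $a(T)\le N(a(0)+h)$, which is \eqref{eq:main}.
\end{proof}

\end{document}
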